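\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{xcolor}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\tcbuselibrary{breakable}
\usepackage[colorlinks,citecolor=olive]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newenvironment{tbox}
  {\begin{tcolorbox}[breakable,arc=0pt,boxrule=1pt,colback=white]}
  {\end{tcolorbox}}
\newcommand{\algname}[1]{\underline{\textbf{#1}}\par\smallskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rsp}{\mathsf{RSP}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\retrieve}{\mathrm{Retrieve}}

\title{A Short Proof of Near-Linear Time Approximation\\
for Restricted Shortest Paths in Directed Graphs}
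\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a directed graph with non-negative edge lengths and costs, the restricted
shortest paths problem asks for a shortest path of cost at most $C$ from a source
to every vertex. Ashvinkumar \cite{Ash26} recently found a deterministic
$(1+\eps,1+\eps)$-approximate algorithm with running time
$\Ot(m\log(nW)/\eps^9)$, where $W$ is the aspect ratio of the lengths.

We give a simpler proof of this theorem. We exponentiate the costs and run the
classical budget dynamic program once, with \emph{linear interpolation} in place
of rounding. The analysis is two short inductions and uses no probability.
The running time improves to $O((m+n\log n)\log(nW/\eps)/\eps^2)$, and for
integer lengths there is no loss in length at all.
\end{abstract}

\textbf{AI Statement.}
The argument and text of this note were produced by an AI system working from
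\cite{Ash26}.

\section{Introduction}

Dijkstra's algorithm finds the fastest route, and it also finds the cheapest one.
What if we want the fastest route that we can afford?

This is the restricted shortest paths ($\rsp$) problem. The input is a directed
graph $G=(V,E)$ with $n$ vertices and $m$ edges, lengths and costs
$\ell,c:E\to\mathbb{R}_{\ge0}$, a source $s$, and a threshold $C\ge 0$.
For every $t\in V$ we want $\opt(t)$, the least length of an $(s,t)$-path of cost
at most $C$ (or $\infty$ if there is no such path). Computing it exactly is
NP-hard \cite{GJ79}, so we allow some slack in both length and cost.

\subsection*{Prior Work}

We compare algorithms in the following terms.

\begin{definition}
An algorithm for single-source $\rsp$ is \emph{$(\alpha,\beta)$-approximate} if it
outputs an estimate $d(t)\le\alpha\cdot\opt(t)$ for every $t$, together with a
table from which, whenever $d(t)<\infty$, one can retrieve an $(s,t)$-path $P$
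with $\ell(P)\le d(t)$ and $c(P)\le\beta C$.
\end{definition}

For small integer costs, a dynamic program (DP) over the remaining budget solves
the problem exactly \cite{Jok66}. Rounding the input to this DP leads to
$\Ot(mn)$ time for fixed $\eps$, where $\Ot$ hides factors polylogarithmic in
$n$. The guarantee is $(1,1+\eps)$ for all targets \cite{GRKL01}, or $(1+\eps,1)$
for one target \cite{LR01}. Faster randomized $(1+\eps,1+\eps)$-approximate
algorithms were found for undirected graphs by \cite{Ber12} and for directed
graphs by \cite{ABK25}.

Then \cite{Ash26} obtained a deterministic $(1+\eps,1+\eps)$-approximation in
$\Ot(m\log(nW)/\eps^9)$ time, where the aspect ratio $W$ is the largest length
divided by the smallest positive length. That proof, the only one we know of,
guesses the optimal length and measures length and cost with two Poisson clocks.
It fills a table indexed by both tick counts, and identifies the entries with the
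failure probabilities of an optimal adaptive strategy. Tail bounds and a coupling
show that a good path exists, and a separate derandomization finds one.

\subsection*{Our Results}

We prove the main theorem of \cite{Ash26} in the following stronger form.

\begin{theorem}
\label{thm:main}
For every $\eps\in(0,1)$, single-source $\rsp$ in directed graphs can be
$(1+\eps,1+\eps)$-approximated deterministically in time
\[
  O\bigl((m+n\log n)\,\eps^{-2}\log(nW/\eps)\bigr).
\]
If the lengths are integers and $W\ge 1$ is instead an upper bound on them, the
same time suffices for a $(1,1+\eps)$-approximation.
\end{theorem}

The proof guesses nothing, and the table has a single budget index. There are no
random variables, so there is no strategy, tail bound, coupling or
derandomization. One induction bounds the table from above, and another turns a
table entry into a path. Edges of length or cost zero need no special treatment.

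The same two inductions give the second theorem of \cite{Ash26}, in which paths
must obey $k-1$ cost thresholds at once. The dependence on $\eps$ there is
$\eps^{-(4k+1)}$.

\begin{theorem}
\label{thm:general}
For fixed $k\ge2$ and every $\eps\in(0,1)$, single-source $\rsp$ with one length
and $k-1$ costs can be $(1+\eps,\ldots,1+\eps)$-approximated deterministically in
time $O\bigl((m+n\log n)\log(nW)\,(\eps^{-2}\log(2/\eps))^{k-1}\bigr)$.
\end{theorem}

We keep two ideas of \cite{Ash26}. The first is to fill each layer of the table
by a Dijkstra pass whose keys average over several layers, justified by
monotonicity of the table (Observation~\ref{obs:edge}). Related extensions of
Dijkstra's algorithm appear in \cite{Knu77,Tsi95}. The second is to steer path
retrieval by an exponential potential, a form of the method of conditional
expectations \cite{Rag88}.

The other ingredients also have precedents. Interpolating along a budget axis is
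known in numerical optimal control \cite{KV10}, and its probabilistic counterpart,
rounding each edge up or down at random, was applied to $\rsp$ in \cite{CSS08}.
Nonlinear path penalties appear in routing heuristics \cite{KK01}. The subset sum
scheme of \cite{KMPS03} stops errors from accumulating by keeping a value on each
side of the true one. Our contribution is to interpolate \emph{in the
exponentiated cost}. This makes soundness lossless and reduces completeness to an
inequality about a chord of the curve $1/x$.

\subsection*{Organization and Presentation}

Like \cite{Ash26}, we count operations on a real RAM that can evaluate
exponentials; we also take logarithms. The only outside result we use is that
Fibonacci heaps perform $n$ insertions, $n$ minimum extractions and $m$ key
decreases in $O(m+n\log n)$ time \cite{FT87}.
\begin{itemize}
  \item Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:ideas}
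        gives intuition on which the proof does not rely.
  \item Section~\ref{sec:algorithm} states the algorithm, and
        Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}.
  \item Appendix~\ref{sec:k} proves Theorem~\ref{thm:general}.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Graphs.}
We write $uv$ for an edge from $u$ to $v$, and $\ell(P)$ and $c(P)$ for the total
length and cost of a path $P$. Paths may repeat vertices, since deleting a cycle
increases neither total. We discard vertices unreachable from $s$ and assume
$2\le n\le m+1$.

\paragraph{Weights.}
We scale the lengths to lie in $\{0\}\cup[1,W]$, taking $W=1$ if all are zero.
In the integer case of Theorem~\ref{thm:main} we leave them unscaled. Thus a path
of length less than $1$ has length $0$, and a finite $\opt(t)$ is at most
$(n-1)W$. We assume $C>0$, since otherwise Dijkstra's algorithm on the edges of
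cost zero solves the problem exactly.

\section{Key Ideas and Motivation}
\label{sec:ideas}

\subsection*{Exponentiating Makes Averaging Safe}

It would be convenient to optimize over weighted averages of paths. Unfortunately,
an average cost of $C$ may come from a short path of cost $2C$ and a long path of
cost $0$, mixed equally, and neither is useful.

So let us average the \emph{toll} $e^{c(P)}$ instead of the cost. In a mixture
with average toll $e^C$, the paths of cost above $(1+\eps)C$ have total weight at
most $e^{-\eps C}$. We are free to choose the unit of cost, and once $C$ is about
$\eps^{-1}\log(nW/\eps)$ this weight is too small to matter. Tolls also suit a DP,
because appending an edge $uv$ multiplies every toll, and hence the average toll,
by $e^{c(uv)}$.

\subsection*{Interpolating Instead of Rounding}

Think of $f_v(x)$ as the average length of a good mixture of $(s,v)$-paths with
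average toll at most $x$. To keep it finite, let mixtures include a dummy path of
toll $0$ and prohibitive length $M$. The natural update is
\[
  f_v(x)\gets \ell(uv)+f_u\bigl(xe^{-c(uv)}\bigr).
\]
We can store $f_u$ only on a grid, and $xe^{-c(uv)}$ usually falls between two grid
points. Rounding it can lose a whole grid step at every edge, however cheap the
edge is. This is where the classical algorithms pay a factor of $n$.

We interpolate linearly between the two grid points instead. This is legitimate
because a mixture of two mixtures is a mixture. Moreover, the interpolation error
vanishes at grid points, and a cheap edge moves us only slightly off the grid point
$x$. The error at an edge is therefore proportional to \emph{its cost}, and the
total error along a path does not depend on the number of edges.

\section{The Algorithm}
\label{sec:algorithm}

\paragraph{Parameters.}
Let $\delta=\eps/4$ and $M=nW$. Scale the costs and the threshold by a common factor
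so that $C=\delta^{-1}\ln(M/\delta)$. The \emph{grid points} are $x_i=(1+\delta)^i$
for $i\in\mathbb{Z}$. Let $q$ be the least integer with $x_q\ge e^{(1+2\delta)C}$.
Then $q=O(\eps^{-2}\log(nW/\eps))$ and, as $1+\delta\le M/\delta$,
\begin{equation}
\label{eq:params}
  e^{\delta C}=M/\delta
  \qquad\text{and}\qquad
  e^{(1+2\delta)C}\le x_q\le e^{(1+3\delta)C}.
\end{equation}

\paragraph{The Table.}
We compute an entry $f_v(x_i)$ for each $v\in V$ and $1\le i\le q$. For $i\le0$ we
define $f_v(x_i)=M$ for every $v$, including $s$. \emph{Between consecutive grid
points, $f_v$ is defined by linear interpolation.}

\begin{tbox}
\algname{Interpolated Budget DP}
For $i=1,\ldots,q$:
\begin{enumerate}
  \item Put all vertices in a priority queue $\cQ$. The key of $s$ is $0$, and the
        key of each $v\ne s$ is $f_v(x_{i-1})$.
  \item While $\cQ$ is not empty:
  \begin{enumerate}
    \item Extract a vertex $u$ of minimum key, and fix $f_u(x_i)$ to be that key.
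    \item For each edge $uv$ with $v\in\cQ$, compute the \emph{offer}
          $\ell(uv)+f_u(x_ie^{-c(uv)})$. If it is less than the key of $v$, make
          it the key of $v$ and make $uv$ the \emph{parent edge} of $(v,i)$.
  \end{enumerate}
\end{enumerate}
\end{tbox}

Since $x_ie^{-c(uv)}\le x_i$, an offer depends only on entries that are already
fixed.

\paragraph{Estimates.}
Let $D(t)=f_t(x_q)+\delta$. We output $d(t)=\infty$ if $D(t)\ge M$, $d(t)=0$ if
$D(t)<1$, and $d(t)=D(t)$ otherwise.

\section{Analysis}
\label{sec:analysis}

As in Dijkstra's algorithm, every edge ends up relaxed.

\begin{observation}
\label{obs:edge}
$f_v(x_i)\le\ell(uv)+f_u(x_ie^{-c(uv)})$ for every edge $uv$ and $1\le i\le q$.
\end{observation}
\begin{proof}
In round $i$, the key of any vertex $u$ starts at no more than $f_u(x_{i-1})$ and
never rises. So each $f_u$ is non-increasing, and the right-hand side is at least
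$f_u(x_i)$. In particular no offer is less than the key just extracted, so the keys
of a round are extracted in non-decreasing order. If $v$ is still in $\cQ$ after $u$
is extracted, the algorithm enforces the inequality. Otherwise
$f_v(x_i)\le f_u(x_i)$, which also gives it.
\end{proof}

\subsection*{Completeness}

Every path gives an upper bound on the table.

\begin{lemma}
\label{lem:complete}
For every $(s,v)$-path $P$ and every integer $i\le q$,
\[
  f_v(x_i)\le\ell(P)+\frac{Me^{(1+\delta)c(P)}}{x_i}.
\]
\end{lemma}
\begin{proof}
We induct on the number of edges of $P$. The claim is immediate if $i\le0$, as then
$f_v(x_i)=M$ and $x_i\le1$. So let $i\ge1$. If $P$ has no edges, then
$f_v(x_i)=f_s(x_i)=0$. Otherwise $P$ is a path $P'$ followed by an edge $uv$.

Let $y=x_ie^{-c(uv)}$, let $a<y\le b$ be consecutive grid points, and write
$y=\theta a+(1-\theta)b$ with $\theta\in[0,1)$. We have $0\le y/a-1\le\delta$. Since
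$b\le x_i$, we also have $0\le 1-y/b\le1-e^{-c(uv)}\le c(uv)$. Hence
\begin{equation}
\label{eq:chord}
  \frac{\theta}{a}+\frac{1-\theta}{b}
  =\frac{a+b-y}{ab}
  =\frac{1+(y/a-1)(1-y/b)}{y}
  \le\frac{1+\delta c(uv)}{y}
  \le\frac{e^{(1+\delta)c(uv)}}{x_i}.
\end{equation}
Therefore
\begin{align*}
  f_v(x_i)
  &\le\ell(uv)+\theta f_u(a)+(1-\theta)f_u(b)
  \tag{Observation~\ref{obs:edge}}\\
  &\le\ell(uv)+\ell(P')
     +Me^{(1+\delta)c(P')}\Bigl(\frac{\theta}{a}+\frac{1-\theta}{b}\Bigr)
  \tag{Induction}\\
  &\le\ell(P)+Me^{(1+\delta)c(P)}/x_i,
  \tag{Inequality~\ref{eq:chord}}
\end{align*}
as required.
\end{proof}

\subsection*{Soundness}

To turn an entry into a path, we put a price $\mu>0$ on each unit of toll and follow
parent edges. Whenever we land between two grid points, we move to the one that is
cheaper at the current price.

\begin{tbox}
\algname{Path Retrieval}
$\retrieve(v,i,\mu)$:
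\begin{enumerate}
  \item If $v=s$, return the path with no edges.
  \item If $(v,i)$ has no parent edge, return $\retrieve(v,i-1,\mu)$.
  \item Otherwise let $uv$ be the parent edge. Let $\mu'=\mu e^{c(uv)}$ and
        $y=x_ie^{-c(uv)}$, and let $j$ satisfy $x_{j-1}<y\le x_j$. Choose
        $h\in\{j-1,j\}$ minimizing $f_u(x_h)+\mu'x_h$. Return
        $\retrieve(u,h,\mu')$ followed by $uv$.
\end{enumerate}
\end{tbox}

\begin{lemma}
\label{lem:sound}
Let $\mu>0$ and $i\le q$. If $f_v(x_i)+\mu x_i<M$, then $\retrieve(v,i,\mu)$ returns
an $(s,v)$-path $P$ with
\[
  \ell(P)+\mu e^{c(P)}\le f_v(x_i)+\mu x_i.
\]
\end{lemma}
\begin{proof}
The hypothesis forces $i\ge1$. We induct on the order in which the entries were
fixed, for all $\mu$ at once.

In Step 1, the left-hand side is $\mu$ and the right-hand side is $\mu x_i\ge\mu$.
In Step 2, we have $f_v(x_{i-1})=f_v(x_i)$ and $x_{i-1}<x_i$, so the claim follows
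from the claim for $(v,i-1)$.

In Step 3, we have $f_v(x_i)=\ell(uv)+f_u(y)$ and $\mu x_i=\mu'y$. The function
$z\mapsto f_u(z)+\mu'z$ is affine on $[x_{j-1},x_j]$, so its minimum over this
interval is attained at $x_h$. Thus
\begin{equation}
\label{eq:step}
  \ell(uv)+f_u(x_h)+\mu'x_h\le\ell(uv)+f_u(y)+\mu'y=f_v(x_i)+\mu x_i<M.
\end{equation}
The entry $f_u(x_h)$ was fixed before $f_v(x_i)$, because $h\le i$ and $u$ was
extracted before $v$ in round $i$. By induction, the recursive call returns an
$(s,u)$-path $P'$ with $\ell(P')+\mu'e^{c(P')}\le f_u(x_h)+\mu'x_h$. Since
$\ell(P)+\mu e^{c(P)}=\ell(uv)+\ell(P')+\mu'e^{c(P')}$, the claim follows from
\eqref{eq:step}.
\end{proof}

\subsection*{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\ \\
\underline{Estimates}:
Suppose $\opt(t)$ is finite, so that $\opt(t)\le M-1$. Applying
Lemma~\ref{lem:complete} to an optimal path and using \eqref{eq:params},
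\[
  D(t)\le\opt(t)+\frac{Me^{(1+\delta)C}}{x_q}+\delta\le\opt(t)+2\delta<M.
\]
If $\opt(t)\ge1$, this gives $d(t)\le(1+\eps)\opt(t)$. If $\opt(t)=0$, it gives
$D(t)<1$ and so $d(t)=0$.

\smallskip\noindent
\underline{Paths}:
Suppose $d(t)$ is finite, and let $\mu=\delta/x_q$. Then
$f_t(x_q)+\mu x_q=D(t)<M$. By Lemma~\ref{lem:sound}, $\retrieve(t,q,\mu)$ returns an
$(s,t)$-path $P$ with
\[
  \ell(P)+\mu e^{c(P)}\le D(t)<M.
\]
The first term gives $\ell(P)\le d(t)$; note that $\ell(P)=0$ when $D(t)<1$. The
second term and \eqref{eq:params} give
$e^{c(P)}<(M/\delta)\,x_q\le e^{(1+4\delta)C}$, that is, $c(P)<(1+\eps)C$.

\smallskip\noindent
\underline{Integer Lengths}:
Output $\lfloor d(t)\rfloor$ in place of each finite $d(t)$. From
$\ell(P)\le d(t)<\opt(t)+1$ we get $\ell(P)\le\lfloor d(t)\rfloor\le\opt(t)$.

\smallskip\noindent
\underline{Time Complexity}:
The point $x_ie^{-c(uv)}$ lies in $(x_{j-1},x_j]$ for
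$j=i-\lfloor c(uv)/\ln(1+\delta)\rfloor$. The offset $i-j$ depends only on the edge,
and its exact value matters only when it is less than $q$, so we find it once with
$O(q)$ comparisons. Each offer then takes constant time, and the $q$ rounds take
$O(q(m+n\log n))$ time in total.

Retrieval takes constant time per call. Its index $i$ stays positive and never
increases, so Step 2 recurses at most $q$ times. Retrieving a path therefore takes
$O(q)$ time plus constant time per edge output. No entry is visited twice, so there
are at most $nq$ such edges.
\end{proof}

\appendix
\section{Extension to \texorpdfstring{$k$}{k} Resources}
\label{sec:k}

We give each cost its own grid coordinate. In this appendix only, we also guess the
optimal length within a factor of $2$, so that $\log(nW)$ appears just once in the
running time.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let the costs be $c_1,\ldots,c_r$, where $r=k-1$. If a threshold is zero, delete the
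edges on which that cost is positive and reset the threshold to $1$. Let
$\delta=\eps/(4r)$ and $M=3$, and scale each cost so that its threshold is
$C=\delta^{-1}\ln(M/\delta)$. Define the grid and $q$ as before. Then
\eqref{eq:params} holds and $q=O(\eps^{-2}\log(2/\eps))$.

\smallskip\noindent
\underline{The Tables}:
For each $L\in\{1,2,4,\ldots\}$ with $L\le nW$, use the lengths $\ell/L$ to build a
table $f_v(z)$, where $z=(z_1,\ldots,z_r)$ ranges over vectors of grid points that
are at most $x_q$. Set $f_v(z)=M$ if some $z_j\le1$, and interpolate multilinearly
within each grid cell. Run one round for each of the other $q^r$ vectors $z$, in
lexicographic order. The key of $s$ is $0$. The key of $v\ne s$ starts at the least
value of $f_v$ over the $r$ vectors obtained by lowering one coordinate of $z$ by one
grid step. An edge $uv$ offers $\ell(uv)/L+f_u(y)$, where $y_j=z_je^{-c_j(uv)}$.

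\smallskip\noindent
\underline{The Two Inductions}:
Let $a_j<y_j\le b_j$ be consecutive grid points. Then $f_u(y)$ is a convex
combination of the values of $f_u$ on $\prod_j\{a_j,b_j\}$, and these corners are
coordinatewise at most $z$. As $f_u$ is non-increasing in each coordinate,
Observation~\ref{obs:edge} holds with the same proof. On a sum of functions of one
coordinate each, this convex combination interpolates each summand linearly. So the
induction of Lemma~\ref{lem:complete}, with \eqref{eq:chord} applied to each summand,
gives
\[
  f_v(z)\le\ell(P)/L+M\sum_j e^{(1+\delta)c_j(P)}/z_j
  \qquad\text{for every $(s,v)$-path $P$.}
\]
Retrieval now carries prices $\mu_1,\ldots,\mu_r>0$. Step 2 moves to the vector that
supplied the initial key. Step 3 sets $\mu_j'=\mu_je^{c_j(uv)}$ and moves to the
corner $w$ minimizing $f_u(w)+\sum_j\mu_j'w_j$. This minimum is at most the convex
combination of the corner values, which is $f_u(y)+\sum_j\mu_jz_j$. So the induction
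of Lemma~\ref{lem:sound} returns an $(s,v)$-path $P$ with
\[
  \ell(P)/L+\sum_j\mu_je^{c_j(P)}\le f_v(z)+\sum_j\mu_jz_j
\]
whenever the right-hand side is less than $M$.

\smallskip\noindent
\underline{Conclusion}:
Let $D_L(t)=f_t(x_q,\ldots,x_q)+r\delta$, and say that $L$ \emph{accepts} $t$ if
$D_L(t)<M$. In that case, retrieval with every $\mu_j=\delta/x_q$ gives a path of
length at most $L\cdot D_L(t)$, and by \eqref{eq:params} each of its costs is less
than $(1+4\delta)C\le(1+\eps)C$. Let $d(t)$ be the least $L\cdot D_L(t)$ over
accepting $L$ (or $\infty$ if there is none), replaced by $0$ if it is less than $1$.

If $\opt(t)$ is finite, take the $L$ with $L\le\opt(t)<2L$, or $L=1$ if $\opt(t)=0$.
The upper bound on the table and \eqref{eq:params} give
$D_L(t)\le\opt(t)/L+\eps/2<M$. So $L$ accepts $t$, and $d(t)\le(1+\eps)\opt(t)$.
There are $O(q^r\log(nW))$ rounds in all, and for fixed $k$ each takes
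$O(m+n\log n)$ time.
\end{proof}

\end{document}
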